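\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\tcr}{\tau_{\mathrm{cr}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rest}{\mathrm{rest}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Propagation of singular kernels under Gaussian perturbations:\\
a proof by polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

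\begin{document}
\maketitle

\begin{abstract}
Claeys, Kuijlaars, Liechty and Wang showed that the limiting correlation kernel
at a singular interior or edge point of a unitary ensemble survives the addition
of a GUE matrix of any subcritical size. Their proof rests on the
Riemann--Hilbert analysis of orthogonal polynomials. We give a short proof of
the full theorem that uses no asymptotics of orthogonal polynomials. Its tools
are an upper bound for weighted polynomials, obtained from Cauchy's formula, and
an approximation lemma, obtained from Hermite's interpolation formula. The same
two tools show that the limiting kernel exists, and identify it as the
reproducing kernel of an explicit space of entire functions. The multi-time
theorem for nonintersecting Brownian paths follows as well.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $M$ and $H$ be independent $n\times n$ Hermitian random matrices with
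densities proportional to $e^{-n\Tr V(M)}$ and $e^{-\frac n2\Tr H^2}$, and
consider
\begin{equation}
  X=M+\sqrt\tau H,\qquad \tau>0.
\end{equation}
For special potentials $V$, the limiting eigenvalue density of $M$ has a zero
inside its support, or a zero of higher order at an edge. The local statistics
at such a singular point are not given by the sine or Airy kernel. In the lowest
order cases they are expressed through Painlev\'e transcendents
\cite{BI,CK,CV}.

The main theorem of Claeys, Kuijlaars, Liechty and Wang
\cite[Theorem 1.8]{CKLW} says that $X$ has the same local statistics, at a
shifted point, for all $\tau$ below a critical value. Later work, for
deterministic $M$, treats perturbations of supercritical \cite{CNV1} and
critical \cite{CNV2} size. As far as we know, the proof in \cite{CKLW} is the
only one of the subcritical theorem. It depends on the steepest descent analysis
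of the Riemann--Hilbert problem for orthogonal polynomials in \cite{DKMVZ},
including the existence theory for local parametrices at singular points.

The purpose of this paper is to give an elementary proof. The kernel of $X$ is
an integral of the orthogonal projection of a Gaussian onto polynomials of
degree less than $n$. The difficulty lies in the part of the Gaussian away from
the singular point. It can be exponentially large in norm, and it is negligible
only because of cancellation. We show that it is exponentially close to an
explicit polynomial. The projection leaves this polynomial unchanged, so its
contribution can be estimated without knowing anything about the orthogonal
polynomials.

Apart from textbook analysis, we use three known facts: the form
\eqref{eq:density} of the equilibrium density, the variational conditions
\eqref{eq:EL}, and the finite $n$ formula \eqref{eq:KX}. No lemma or estimate
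from \cite{CKLW} or \cite{DKMVZ} is assumed. Interior and edge points are
treated together, and other singular points of $V$ need no separate attention.

\subsection{Unitary ensembles with a singular point}

Throughout, $V:\R\to\R$ is real analytic and $V(x)/\log(1+|x|)\to+\infty$ as
$x\to\pm\infty$. Let $p_0,p_1,\ldots$ be the orthonormal polynomials for the
weight $e^{-nV}$. The eigenvalues of $M$ have the correlation kernel
\begin{equation}
  K_n^M(x,y)=e^{-\frac n2(V(x)+V(y))}\sum_{j=0}^{n-1}p_j(x)p_j(y).
\end{equation}
The equilibrium measure $\mu_0$ is the probability measure minimizing
$\iint\log|s-t|^{-1}d\mu(s)d\mu(t)+\int V d\mu$. By \cite{DKM}, its support $S$
is a finite union of compact intervals, and its density is
\begin{equation}\label{eq:density}
  \psi_0=\frac1\pi\sqrt{\max(-q_V,0)},\qquad q_V\text{ real analytic on }\R.
\end{equation}
The potential $U(z)=\int\log|z-s|\,d\mu_0(s)$ is therefore uniformly continuous
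on $\C$. For some constant $\ell$ it satisfies, see \cite{ST},
\begin{equation}\label{eq:EL}
  2U\le V+\ell\quad\text{on }\R,\qquad 2U=V+\ell\quad\text{on }S.
\end{equation}

\begin{assumption}\label{ass}
There are $x^*\in S$, $c_0>0$, an integer $k\ge1$, and a function $h$, analytic
at $x^*$ with $h(x^*)=1$, such that one of the following holds for real $s$ near
$x^*$:
\begin{enumerate}[label=(\alph*)]
\item $\psi_0(s)=c_0^{\kappa+1}(x^*-s)^\kappa h(s)$ with $\kappa=2k$ (interior
point);
\item $\psi_0(s)=c_0^{\kappa+1}\max(x^*-s,0)^\kappa h(s)$ with
$\kappa=2k+\frac12$ (right edge point).
\end{enumerate}
\end{assumption}

Put $\gamma=1/(\kappa+1)\le1/3$. To describe the scaling limit of $K_n^M$ at
$x^*$, let
\begin{equation}
  \theta(u)=i\pi\gamma\,(-u)^{\kappa+1},\qquad \Im u>0,
\end{equation}
with the principal branch, extended to $\R$ by continuity. Let $\HH_\kappa$ be
the real vector space of entire functions $\Phi$, real on $\R$, such that
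$\Phi e^{-\theta}$ is in the Hardy space $H^2$ of the upper half-plane:
\begin{equation}\label{eq:Hardy}
  \sup_{t>0}\int_\R\bigl|\Phi(s+it)e^{-\theta(s+it)}\bigr|^2ds<\infty.
\end{equation}
Since $\Re\theta\le0$ on $\R$, Fatou's lemma gives $\HH_\kappa\subset L^2(\R)$.

\begin{proposition}\label{prop:limit}
Under Assumption \ref{ass}, the limit
\begin{equation}\label{eq:limitM}
  \K_\kappa(u,v)=\lim_{n\to\infty}\frac1{c_0n^\gamma}
  K_n^M\Bigl(x^*+\frac u{c_0n^\gamma},x^*+\frac v{c_0n^\gamma}\Bigr)
\end{equation}
exists locally uniformly on $\C^2$ and depends only on $\kappa$. For $v\in\R$,
the function $\K_\kappa(\cdot,v)$ is the unique element of $\HH_\kappa$ such
that
\begin{equation}\label{eq:repro}
  \Phi(v)=\int_\R\Phi(u)\K_\kappa(u,v)\,du\qquad\text{for all }\Phi\in\HH_\kappa.
\end{equation}
\end{proposition}

The existence of the limit is \cite[Proposition 1.7]{CKLW}, where it is deduced
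from \cite{DKMVZ}. We have not seen the description \eqref{eq:repro} before. It
is the analogue of the fact that the sine kernel reproduces the Paley--Wiener
space, which is $\HH_\kappa$ for $\kappa=0$. Proposition \ref{prop:limit} is
proved in Section \ref{sec:limit}.

\subsection{Propagation of the scaling limit}

By \cite[Theorem 2.3]{CKW}, after a rescaling, the eigenvalues of $X$ form a
determinantal process with kernel
\begin{equation}\label{eq:KX}
  K_n^X(x,y;\tau)=\frac n{2\pi i\tau}\int_{x^*-i\infty}^{x^*+i\infty}dz\int_\R dw
  \sum_{j=0}^{n-1}p_j(z)p_j(w)\,e^{-nV(w)}
  e^{\frac n{2\tau}((z-x)^2-(w-y)^2)}.
\end{equation}
We will see in Lemma \ref{lem:U} that $V''(x^*)<0$. Define
\begin{equation}
  \tcr=-\frac2{V''(x^*)},\qquad x_\tau^*=x^*+\frac\tau2V'(x^*),\qquad
  c_\tau=\frac{\tcr}{\tcr-\tau}\,c_0 .
\end{equation}
The following is the main theorem of \cite{CKLW}.

\begin{theorem}\label{thm:main}
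Let Assumption \ref{ass} hold and let $0<\tau<\tcr$. There are functions
$H_n(\cdot\,;\tau):\R\to\R$ such that
\begin{equation}
  \lim_{n\to\infty}\frac{e^{-H_n(u;\tau)+H_n(v;\tau)}}{c_\tau n^\gamma}
  K_n^X\Bigl(x_\tau^*+\frac u{c_\tau n^\gamma},
  x_\tau^*+\frac v{c_\tau n^\gamma};\tau\Bigr)=\K_\kappa(u,v)
\end{equation}
locally uniformly for $(u,v)\in\R^2$, where $\K_\kappa$ is the kernel in
\eqref{eq:limitM}.
\end{theorem}

The proof is in Section \ref{sec:main}, and $H_n$ is given by \eqref{eq:gauge}.

\begin{remark}
Several ideas in the proof come from earlier work. From \cite{CKLW} we take the
plan of localizing \eqref{eq:KX} near a saddle point, the choice of $H_n$ as the
saddle value, and the rays of angle $\pi/6$ together with the inequalities of
Lemma \ref{lem:U}(b). Identifying a scaling limit through normal families and a
reproducing property is the method of Lubinsky \cite{Lub} and Levin and Lubinsky
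\cite{LL}; see \cite{AS} for singular points of normal matrix models. Lemma
\ref{lem:E} is a polynomial version of the multiplier lemmas in \cite{LS,MNO},
and its proof uses the center of mass discretization of Totik \cite{Totik}, see
also \cite{BH}. Lemma \ref{lem:approx} is a weighted form of a classical
argument of Walsh \cite{Walsh}.

What is new here is that Lemmas \ref{lem:bound} and \ref{lem:approx} replace all
of the Riemann--Hilbert analysis. They also allow a single cut of \eqref{eq:KX}
at a fixed distance from $x^*$, in place of the division into four parts at
distance of order $n^{-\gamma}$ in \cite{CKLW}.
\end{remark}

\subsection{Nonintersecting Brownian paths}

Let $\widetilde K_n(x,y;\tau,\tau')$ be the right-hand side of \eqref{eq:KX}
with the prefactor replaced by $n/(2\pi i\sqrt{\tau\tau'})$ and the last
exponent replaced by $\frac n{2\tau}(z-x)^2-\frac n{2\tau'}(w-y)^2$. For
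$\tau<\tau'$ put
\begin{equation}
  G_n(x,y;\tau,\tau')=\sqrt{\frac n{2\pi(\tau'-\tau)}}\;
  e^{-\frac{n(x-y)^2}{2(\tau'-\tau)}}.
\end{equation}
In \cite{CKLW} a multi-time kernel is given for nonintersecting Brownian paths
that start at the eigenvalues of $M$ and end at $0$ at time $1$. Evaluated at
times $t=\frac\tau{1+\tau}$, $t'=\frac{\tau'}{1+\tau'}$ and positions $(1-t)x$,
$(1-t')y$, and multiplied by $\sqrt{(1-t)(1-t')}$, it is
$\widetilde K_n-1_{\tau<\tau'}G_n$. In these variables
\cite[Theorem 1.10]{CKLW} reads as follows.

\begin{theorem}\label{thm:multi}
Let Assumption \ref{ass} hold, let $\tau,\tau'\in(0,\tcr)$, and write
\[
  x=x_\tau^*+\frac u{c_\tau n^\gamma},\qquad
  y=x_{\tau'}^*+\frac v{c_{\tau'}n^\gamma},\qquad
  J_n=\frac{e^{-H_n(u;\tau)+H_n(v;\tau')}}{\sqrt{c_\tau c_{\tau'}}\,n^\gamma}.
\]
\begin{enumerate}[label=(\alph*)]
\item $J_n\widetilde K_n(x,y;\tau,\tau')\to\K_\kappa(u,v)$ locally uniformly on
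$\R^2$.
\item If $\tau<\tau'$, then $J_nG_n(x,y;\tau,\tau')$ tends to $0$ locally
uniformly on $\{u\ne v\}$, and to $\delta(u-v)$ when tested against continuous
functions of $(u,v)$ with compact support.
\end{enumerate}
\end{theorem}

The short additional argument is in Section \ref{sec:multi}.

\section{Preliminaries on weighted polynomials}

After a translation and the addition of a constant to $V$, we may assume that
$x^*=0$ and $\ell=0$. We write $Q=V/2$, so that $U\le Q$ on $\R$ with equality
on $S$. Let
\[
  \|f\|^2=\int_\R|f|^2e^{-2nQ}\,ds,
\]
let $\PP_n$ be the space of polynomials of degree less than $n$, and let $P$ be
the orthogonal projection onto $\PP_n$ for this norm. From now on $n$ is large,
$C$ and $c$ are positive constants independent of $n$, and $f\asymp g$ means
$cg\le f\le Cg$. In this section the constants depend only on $V$ and $x^*$.

\subsection{The potential near the singular point}

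\begin{lemma}\label{lem:U}
\begin{enumerate}[label=(\alph*)]
\item There are $r_0\in(0,\frac12)$ and a function $\zeta(z)=c_0z+O(z^2)$, real
for real $z$, such that $Q$ and $\zeta$ are analytic and $\Re\zeta'\ge c_0/2$
for $|z|\le2r_0$, and
\begin{equation}\label{eq:local}
  U(z)-\Re Q(z)=\Re\theta(\zeta(z)),\qquad |z|\le2r_0,\quad \Im z\ge0.
\end{equation}
In particular, $|U(z)-\Re Q(z)|\le C|z|^{\kappa+1}$ for $|z|\le2r_0$.
\item Let $Q_2(z)=Q(0)+Q'(0)z+\frac12Q''(0)z^2$. Then $Q''(0)<0$, and
\[
  U\le\Re Q_2\quad\text{on }i\R,\qquad
  U\ge\Re Q_2\quad\text{on }e^{\pm i\pi/6}\R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\zeta(z)=c_0z\bigl((\kappa+1)\int_0^1t^\kappa h(tz)\,dt\bigr)^\gamma$
and take $r_0$ small. In both cases of Assumption \ref{ass} we have
$\mu_0([x,0])=\gamma(-\zeta(x))^{\kappa+1}$ for small $x<0$. By \eqref{eq:EL},
the identity
\[
  \int\log(z-s)\,d\mu_0(s)=Q(z)+i\pi\mu_0([0,\infty))+\theta(\zeta(z))
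\]
holds for the boundary values from above at such points. Both sides are analytic
in the upper half-disc and continuous up to its boundary, so the identity holds
throughout. Its real part is \eqref{eq:local}. The bound follows, since $U$ and
$\Re Q$ are invariant under conjugation.

(b) Let $L(v)=\log|1-v|+\Re(v+v^2/2)$ and $m_j=\int s^{-j}d\mu_0(s)$ for
$j=1,2$. These integrals converge because $\kappa\ge2$, and
\[
  U(z)=U(0)-\Re\bigl(m_1z+\tfrac12m_2z^2\bigr)+\int L(z/s)\,d\mu_0(s).
\]
On the line $e^{i\pi/6}\R$ the ratio $L(v)/|v|^2$ is bounded and tends to $0$ as
$v\to0$. By dominated convergence the last integral is $o(|z|^2)$ as $z\to0$
along this line. Since $U=\Re Q+O(|z|^3)$ by (a), we get $Q'(0)=-m_1$ and
$Q''(0)=-m_2<0$. Thus $U(z)-\Re Q_2(z)=\int L(z/s)\,d\mu_0(s)$. The inequalities
now follow from $L(0)=0$ and, for $r\in\R$,
\[
  L(ir)=\tfrac12\bigl(\log(1+r^2)-r^2\bigr)\le0,\qquad
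  \frac d{dr}L(re^{\pm i\pi/6})=\frac{r^3}{2|1-re^{i\pi/6}|^2}.\qedhere
\]
\end{proof}

\subsection{Upper bounds}

Cut $S$ at the zeros of $q_V$ and at the midpoints between consecutive zeros. By
\eqref{eq:density} this gives finitely many intervals $S_i$, each having an
endpoint $e_i$ such that
\begin{equation}\label{eq:pieces}
  \psi_0(s)\asymp|s-e_i|^{\alpha_i}\quad\text{on }S_i,\qquad\alpha_i>0.
\end{equation}
Choose integers $n_i$ with $\sum n_i=n$ and $|n_i-n\mu_0(S_i)|\le1$. Let $\nu$
be the measure on $S$ that equals $n_i\mu_0/\mu_0(S_i)$ on $S_i$. The signed
measure $\nu-n\mu_0$ has total mass zero and a uniformly bounded density
supported in $S$. Hence
\begin{equation}\label{eq:nu}
  \int\log|z-s|\,d\nu(s)=nU(z)+O(1)\qquad\text{uniformly for }z\in\C.
\end{equation}

\begin{lemma}\label{lem:bound}
Let $p\in\PP_n$ with $\|p\|\le1$. Then
\begin{align}
  \int_\R|p(s+it)|^2e^{-2nU(s+it)}\,ds&\le C, && t>0,\label{eq:b1}\\
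  |p(z)|e^{-nU(z)}&\le C|\Im z|^{-1/2}, && z\in\C\setminus\R,\label{eq:b2}\\
  |p(z)e^{-nQ(z)}|&\le Cn^{\gamma/2}e^{Cn|z|^{\kappa+1}}, && |z|\le r_0.
  \label{eq:b3}
\end{align}
\end{lemma}

\begin{proof}
Every component of $S$ has integer $\nu$-mass, so
$m(z)=p(z)\exp\bigl(-\int\log(z-s)\,d\nu(s)\bigr)$ is single-valued and analytic
in $\C\setminus S$. It is $O(1/z)$ at infinity and has continuous boundary
values $m_\pm$ on $S$. By Cauchy's formula,
\[
  m(z)=\frac1{2\pi i}\int_S\frac{m_+(s)-m_-(s)}{s-z}\,ds.
\]
We have $|m|\asymp|p|e^{-nU}$ by \eqref{eq:nu}, and $U=Q$ on $S$, so
$\|m_+-m_-\|_{L^2(S)}\le C$. Plancherel's theorem now gives \eqref{eq:b1}, and
the Cauchy--Schwarz inequality gives \eqref{eq:b2}.

By \eqref{eq:b2} and Lemma \ref{lem:U}(a),
$|p(w)e^{-nQ(w)}|\le C|\Im w|^{-1/2}e^{Cn|w|^{\kappa+1}}$ for $|w|\le2r_0$. The
area average of $|\Im w|^{-1/2}$ over any disc of radius $n^{-\gamma}$ is at
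most $Cn^{\gamma/2}$. So the mean value property on the disc
$|w-z|<n^{-\gamma}$ gives \eqref{eq:b3}.
\end{proof}

\subsection{Approximation}

\begin{lemma}\label{lem:E}
There is a polynomial $E$ of degree $n$, with all zeros in the lower half-plane,
such that $|E(z)|\asymp e^{nU(z)}$ for $\Im z\ge0$.
\end{lemma}

The zeros are obtained by cutting $\nu$ into $n$ unit masses and moving each one
slightly below the real axis. The verification is a Taylor expansion, given in
Appendix \ref{app}.

\begin{lemma}\label{lem:approx}
Let $D\subset\C$ be open, with a piecewise smooth boundary $\Gamma$ that meets
$\R$ in finitely many points. Let $f$ be a function on $\overline D$, integrable
on $\Gamma$, for which Cauchy's formula
$(1_Df)(z)=\frac1{2\pi i}\int_\Gamma\frac{f(w)}{w-z}\,dw$ holds for
$z\notin\Gamma$. Then there is $q\in\PP_n$ such that
\begin{align}
  |(1_Df-q)(z)|&\le Ce^{nU(z)}\int_\Gamma\frac{|f(w)|e^{-nU(w)}}{|w-z|}\,|dw|,
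  \qquad z\notin\Gamma,\label{eq:a1}\\
  \|1_Df-q\|&\le C\int_\Gamma\frac{|f(w)|e^{-nU(w)}}{|\Im w|^{1/2}}\,|dw|.
  \label{eq:a2}
\end{align}
\end{lemma}

\begin{proof}
Put $E_w(z)=E(z)$ if $\Im w\ge0$ and $E_w(z)=\overline{E(\bar z)}$ otherwise.
Since $|E(z)|\le|E(\bar z)|$ for $\Im z<0$, Lemma \ref{lem:E} gives
$|E_w(z)/E_w(w)|\le Ce^{nU(z)-nU(w)}$ for all $z,w\in\C$. Define
\[
  q(z)=\frac1{2\pi i}\int_\Gamma
  \Bigl(1-\frac{E_w(z)}{E_w(w)}\Bigr)\frac{f(w)}{w-z}\,dw.
\]
The factor multiplying $f(w)$ is a polynomial in $z$ of degree less than $n$,
with coefficients bounded in $w$. So $q\in\PP_n$, and subtracting $q$ from
Cauchy's formula gives \eqref{eq:a1}. Then \eqref{eq:a2} follows from
Minkowski's inequality, because $U\le Q$ on $\R$ and
$\int_\R|w-s|^{-2}ds=\pi/|\Im w|$.
\end{proof}

\section{Proof of Proposition \ref{prop:limit}}\label{sec:limit}

We rescale by setting
\[
  (T_nf)(u)=\frac{f(z)e^{-nQ(z)}}{\sqrt{c_0n^\gamma}},\qquad
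  \zeta_n(u)=n^\gamma\zeta(z),\qquad\text{where }z=\frac u{c_0n^\gamma}.
\]
Then $\|T_nf\|_{L^2(\R)}=\|f\|$, and $\zeta_n(u)\to u$ locally uniformly in
$\C$. The rescaled kernel in \eqref{eq:limitM} is
$k_n(u,v)=\sum_{j<n}(T_np_j)(u)(T_np_j)(v)$. By \eqref{eq:b3}, the functional
$p\mapsto(T_np)(u)$ on $\PP_n$ has norm bounded independently of $n$, locally
uniformly in $u\in\C$. The square of this norm is $\sum_{j<n}|(T_np_j)(u)|^2$,
so the $k_n$ are locally uniformly bounded on $\C^2$.

By Montel's theorem it suffices to show that every subsequential limit $\K$
satisfies $\K(\cdot,v)\in\HH_\kappa$ and \eqref{eq:repro} for $v\in\R$. Indeed,
these two properties determine $\K(\cdot,v)$, since the difference of two such
functions is orthogonal to itself, and then $\K$ is determined on $\C^2$ by
analyticity. Fix $v\in\R$, and let $n\to\infty$ along the subsequence.

\paragraph{The limit belongs to $\HH_\kappa$.}
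We have $k_n(\cdot,v)=T_np$ for some $p\in\PP_n$ with $\|p\|^2=k_n(v,v)\le C$.
Since $n\theta(\zeta)=\theta(n^\gamma\zeta)$, it follows from \eqref{eq:local}
and \eqref{eq:b1} that, for fixed $R,t>0$ and large $n$,
\[
  \int_{-R}^R\bigl|k_n(s+it,v)\,e^{-\theta(\zeta_n(s+it))}\bigr|^2ds\le C,
\]
with $C$ independent of $R$ and $t$. Letting $n\to\infty$ and then $R\to\infty$
gives \eqref{eq:Hardy} for $\K(\cdot,v)$, which is entire and real on $\R$.

\paragraph{The limit reproduces $\HH_\kappa$.}
Let $\Phi\in\HH_\kappa$, and let $N(t)$ be the $L^2$ norm of $\Phi e^{-\theta}$
on $\R+it$. Then $N$ is bounded, and $N(t)\to0$ as $t\to\infty$ by the
Paley--Wiener representation of $H^2$. Put
\[
  f_n(z)=\sqrt{c_0n^\gamma}\,\Phi(n^\gamma\zeta(z))\,e^{nQ(z)},\qquad|z|\le2r_0.
\]
The function $|f_n|e^{-nU}$ is invariant under conjugation, and by
\eqref{eq:local} it equals
$\sqrt{c_0n^\gamma}\,|(\Phi e^{-\theta})(n^\gamma\zeta(z))|$ in the upper
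half-disc. Substitute $\zeta(w)=s+it$, so that $t\asymp\Im w$, and apply the
Cauchy--Schwarz inequality in $s$. With $dA$ the area measure, we obtain
\[
  \iint_{|w|<2r_0}\frac{|f_n(w)|e^{-nU(w)}}{|\Im w|^{1/2}}\,dA(w)
  \le C\int_0^C\frac{N(n^\gamma t)}{t^{1/2}}\,dt\longrightarrow0
\]
by dominated convergence. Hence there are radii $r_n\in[r_0,2r_0]$ such that the
right-hand side of \eqref{eq:a2} tends to $0$ for $f_n$ and the discs
$D_n=\{|z|<r_n\}$. Lemma \ref{lem:approx} gives $q_n\in\PP_n$ with
$\|1_{D_n}f_n-q_n\|\to0$.

On $\R$, the function $T_n(1_{D_n}f_n)$ equals $\Phi(\zeta_n(u))$ for
$|u|<c_0n^\gamma r_n$ and vanishes elsewhere. It tends to $\Phi$ locally
uniformly. Since $\zeta_n'\ge\frac12$, the integral of its square over $|u|>R$
is at most $2\int_{|u|>R/2}\Phi^2$, so it also tends to $\Phi$ in $L^2(\R)$.
Thus $T_nq_n\to\Phi$ in $L^2(\R)$. By \eqref{eq:b3} and Montel's theorem this
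convergence is locally uniform as well. Finally $k_n(\cdot,v)$ is bounded in
$L^2(\R)$, so it converges weakly to $\K(\cdot,v)$. We may therefore pass to the
limit in
\[
  (T_nq_n)(v)=\int_\R(T_nq_n)(u)\,k_n(u,v)\,du,
\]
and this gives \eqref{eq:repro}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Splitting of the kernel}

Fix $\tau\in(0,\tcr)$ and put
\[
  \lambda=\frac1\tau+Q''(0)=\frac1\tau-\frac1{\tcr}=\frac{c_0}{\tau c_\tau}>0.
\]
The map $a\mapsto a+\tau Q'(a)$ sends $0$ to $x_\tau^*$, with derivative
$c_0/c_\tau$. Let $a=a_\tau(x)$ be its inverse on a fixed neighborhood of
$x^*_\tau$, and define
\begin{equation}\label{eq:gauge}
  W_\tau(x)=Q(a)+\frac{(a-x)^2}{2\tau},\qquad
  H_n(u;\tau)=nW_\tau\Bigl(x_\tau^*+\frac u{c_\tau n^\gamma}\Bigr).
\end{equation}
Outside that neighborhood we set $W_\tau=0$.

From here on $u$ and $v$ lie in a fixed compact subset of $\R$, and all
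estimates are uniform in $u$ and $v$. We write
$x=x_\tau^*+u/(c_\tau n^\gamma)$ and $y=x_\tau^*+v/(c_\tau n^\gamma)$, and
\begin{equation}\label{eq:ab}
  a=a_\tau(x)=\frac{u+O(n^{-\gamma})}{c_0n^\gamma},\qquad
  b=a_\tau(y)=\frac{v+O(n^{-\gamma})}{c_0n^\gamma}.
\end{equation}
Consider the Gaussian $f_x(z)=\exp\bigl(nW_\tau(x)-\frac n{2\tau}(z-x)^2\bigr)$,
and likewise $f_y$. Moving the vertical line in \eqref{eq:KX} to $a+i\R$, we
find
\begin{equation}\label{eq:proj}
  e^{-H_n(u;\tau)+H_n(v;\tau)}K_n^X(x,y;\tau)
  =\frac n{2\pi\tau}\int_\R\frac{(Pf_y)(a+it)}{f_x(a+it)}\,dt.
\end{equation}
By Lemma \ref{lem:U}(b) and the uniform continuity of $U$, we have, uniformly
for $t\in\R$,
\begin{equation}\label{eq:vertical}
  \frac{e^{nU(a+it)}}{|f_x(a+it)|}
  =\exp\Bigl(n\Bigl[U(a+it)-Q(a)-\frac{t^2}{2\tau}\Bigr]\Bigr)
  \le e^{-n\lambda t^2/2+o(n)}.
\end{equation}

Take $\delta\in(0,r_0)$ and split $f_y=1_{|w|\le\delta}f_y+1_{|w|>\delta}f_y$ on
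the real line. Accordingly, \eqref{eq:proj} becomes a sum $K_{\loc}+K_{\rest}$.

\begin{proposition}\label{prop:split}
For every sufficiently small fixed $\delta$, the following hold as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item $K_{\loc}=\dfrac{c_\tau}{c_0}K_n^M(a,b)+o(n^\gamma)$.
\item $K_{\rest}=O(e^{-cn})$ for some $c>0$.
\end{enumerate}
\end{proposition}

After division by $c_\tau n^\gamma$, Theorem \ref{thm:main} follows from this
proposition, \eqref{eq:ab} and Proposition \ref{prop:limit}.

\subsection{Proof of Proposition \ref{prop:split}(a)}

We have $K_{\loc}=\frac1{\tau\lambda}\sum_{j<n}A(p_j)B(p_j)$, where $A$ and $B$
are the linear functionals on $\PP_n$ given by
\[
  A(p)=\sqrt{\frac{n\lambda}{2\pi}}\int_\R\frac{p(a+it)}{f_x(a+it)}\,dt,\qquad
  B(p)=\sqrt{\frac{n\lambda}{2\pi}}\int_{-\delta}^\delta
  p(w)f_y(w)e^{-2nQ(w)}\,dw.
\]
We claim that they are close to point evaluations. With $F=pe^{-nQ}$,
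\begin{equation}\label{eq:eval}
  A(p)=F(a)+o(n^{\gamma/2}),\qquad B(p)=F(b)+o(n^{\gamma/2}),
  \qquad\text{uniformly for }\|p\|\le1.
\end{equation}

By \eqref{eq:b2} and \eqref{eq:vertical}, the part of $A(p)$ with $|t|>\delta$
is exponentially small. For $z=a+it$ with $|t|\le\delta$, the integrand is
$F(z)e^{n\varphi_x(z)}$, where
\[
  \varphi_x(z)=Q(z)+\frac{(z-x)^2}{2\tau}-W_\tau(x)
  =\frac{(z-a)^2}2\bigl(\lambda+O(|a|+|z|)\bigr).
\]
The last equality holds because $\varphi_x(a)=\varphi_x'(a)=0$. Since
$n|a|^{\kappa+1}$ is bounded and $\kappa+1\ge3$, the bound \eqref{eq:b3} gives
$|F(z)|\le Cn^{\gamma/2}e^{Cn|t|^3}$. Put $t=s/\sqrt n$. If $\delta$ is small
enough, then
\[
  \bigl|n^{-\gamma/2}F(z)e^{n\varphi_x(z)}\bigr|\le Ce^{-\lambda s^2/4},
  \qquad|s|\le\delta\sqrt n.
\]
For bounded $s$ we have $n\varphi_x(z)\to-\lambda s^2/2$. Also $|F'|\le
Cn^{3\gamma/2}$ within distance $n^{-\gamma}$ of $a$, by \eqref{eq:b3} and
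Cauchy's estimate, so that for bounded $s$,
\[
  n^{-\gamma/2}|F(z)-F(a)|=O(n^{\gamma-1/2})\longrightarrow0.
\]
These estimates are uniform in $p$, and integration over $s$ proves the first
half of \eqref{eq:eval}. The integrand of $B(p)$ is $F(w)e^{-n\varphi_y(w)}$.
With $w=b+s/\sqrt n$ it obeys the same estimates, which proves the second half.

The polynomials $p_0,\ldots,p_{n-1}$ are an orthonormal basis of $\PP_n$. So
\eqref{eq:eval} says that the vectors $(A(p_j))_j$ and $(B(p_j))_j$ are at
Euclidean distance $o(n^{\gamma/2})$ from $(p_j(a)e^{-nQ(a)})_j$ and
$(p_j(b)e^{-nQ(b)})_j$. The latter have length $O(n^{\gamma/2})$ by
\eqref{eq:b3}. Hence $\sum_jA(p_j)B(p_j)=K_n^M(a,b)+o(n^\gamma)$, and (a)
follows because $1/(\tau\lambda)=c_\tau/c_0$.\qed

\subsection{Proof of Proposition \ref{prop:split}(b)}

Let $D$ be the union of two truncated sectors,
\[
  D=\{w:\ |w|>\delta,\ \ |\arg w|<\tfrac\pi6\ \text{ or }\
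  |\arg(-w)|<\tfrac\pi6\},
\]
and let $\Gamma$ be its boundary. On the real line $1_D=1_{|w|>\delta}$. On
$\overline D$ we have $\Re w^2\ge|w|^2/2$, so $f_y$ has Gaussian decay there and
Cauchy's formula holds for it. Since $y=\tau Q'(0)+O(n^{-\gamma})$,
\[
  -\frac1n\log\bigl(|f_y(w)|e^{-nU(w)}\bigr)
  =\frac\lambda2\Re w^2+\bigl(U-\Re Q_2\bigr)(w)+O\bigl(n^{-\gamma}(1+|w|)\bigr).
\]
By Lemma \ref{lem:U}, the term $U-\Re Q_2$ is nonnegative on the four rays of
$\Gamma$ and is $O(\delta^3)$ on its two arcs. For small $\delta$ and large $n$
we conclude that
\[
  |f_y(w)|e^{-nU(w)}\le e^{-n\lambda|w|^2/5},\qquad w\in\Gamma.
\]
The line $a+i\R$ is at distance at least $\delta/2$ from $D$. Lemma
\ref{lem:approx} therefore provides $q\in\PP_n$ with
\[
  \|1_Df_y-q\|\le Ce^{-cn},\qquad
  |q(z)|\le Ce^{-cn}e^{nU(z)}\quad\text{for }z\in a+i\R.
\]
Now $P(1_Df_y)=q+P(1_Df_y-q)$, and the last term is an element of $\PP_n$ of
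norm at most $Ce^{-cn}$. Applying \eqref{eq:b2} to it, we get
\[
  |P(1_Df_y)(a+it)|\le Ce^{-cn}\bigl(1+|t|^{-1/2}\bigr)e^{nU(a+it)}.
\]
Together with \eqref{eq:vertical} this gives
\[
  |K_{\rest}|\le Cn\,e^{-cn+o(n)}\int_\R\bigl(1+|t|^{-1/2}\bigr)
  e^{-n\lambda t^2/2}\,dt.
\]
This proves (b), and with it Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}

(a) In Section \ref{sec:main} the functions $f_x$ and $f_y$ were estimated
separately. We may thus form $f_y$, $b$ and $B$ with $\tau'$ and
$\lambda'=c_0/(\tau'c_{\tau'})$ in place of $\tau$ and $\lambda$, and take
$\delta$ small enough for both times. The only change is that the constant
$1/(\tau\lambda)$ becomes
$(\tau\lambda\tau'\lambda')^{-1/2}=\sqrt{c_\tau c_{\tau'}}/c_0$. This proves (a).

(b) Put $\sigma_n^2=c_\tau c_{\tau'}(\tau'-\tau)n^{2\gamma-1}$, which tends to
$0$. Then
\[
  J_nG_n(x,y;\tau,\tau')=\frac{e^{-n\Xi(x)}}{\sqrt{2\pi}\,\sigma_n},\qquad
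  \Xi(x)=W_\tau(x)+\frac{(x-y)^2}{2(\tau'-\tau)}-W_{\tau'}(y).
\]
By \eqref{eq:gauge} we have $W_\tau(x)=Q(a)+\frac\tau2Q'(a)^2$ and
$W_\tau'(x)=Q'(a)$, with $a=a_\tau(x)$. Let $b=a_{\tau'}(y)$ and
$x_0=b+\tau Q'(b)$. Then $a_\tau(x_0)=b$ and $y-x_0=(\tau'-\tau)Q'(b)$, so that
$\Xi(x_0)=\Xi'(x_0)=0$. Moreover $x_0=x_\tau^*+v_n/(c_\tau n^\gamma)$ with
$v_n=v+O(n^{-\gamma})$, and between $x_0$ and $x$,
\[
  \Xi''=\frac1{\tau'-\tau}-\frac1{\tcr-\tau}+O(n^{-\gamma})
  =\frac{c_\tau}{c_{\tau'}(\tau'-\tau)}+O(n^{-\gamma}).
\]
Taylor's theorem gives, locally uniformly in $u$ and $v$,
\[
  J_nG_n(x,y;\tau,\tau')=\frac1{\sqrt{2\pi}\,\sigma_n}
  \exp\Bigl(-\bigl(1+O(n^{-\gamma})\bigr)\frac{(u-v_n)^2}{2\sigma_n^2}\Bigr).
\]
Both assertions of (b) follow.\qed

\appendix

\section{Proof of Lemma \ref{lem:E}}\label{app}

We construct $n_i$ zeros for each interval $S_i$. Fix $i$ and put
$\beta=1/(\alpha_i+1)<1$. Starting from $e_i$, cut $S_i$ into consecutive
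intervals $I_1,\ldots,I_{n_i}$ of $\nu$-mass one. Let $d_j$ be the length of
$I_j$ and $s_j=\int_{I_j}s\,d\nu(s)$ its center of mass. The zeros of the monic
polynomial $E$ are the points $s_j-\mathrm i\,d_j$. By \eqref{eq:nu} and
continuity, it suffices to prove that $\sum_j|\Delta_j|\le C$ for $\Im z>0$,
where
\[
  \Delta_j=\log|z-s_j+\mathrm i\,d_j|-\int_{I_j}\log|z-s|\,d\nu(s).
\]

By \eqref{eq:pieces}, the far end of $I_j$ is at distance $\asymp(j/n)^\beta$
from $e_i$. So on $I_j$ the density of $\nu$ is at most $Cn^\beta j^{1-\beta}$,
and it is comparable to this if $j\ge2$. Hence $d_j\asymp n^{-\beta}j^{\beta-1}$.
In particular the density is at most $C/d_j$ on $I_j$, and $d_l\ge cd_j$
whenever $l\le2j$.

Put $t_j=d_j/(d_j+\dist(z,I_j))$, and let $I_m$ be an interval nearest to $z$.
The denominator of $t_j$ is at least the total length of $I_j$ and the intervals
strictly between $I_j$ and $I_m$. This is at least $cd_j\min(j,|j-m|)$, and
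therefore
\begin{equation}\label{eq:tj}
  \sum_jt_j^2\le1+C\sum_{j\ne m}\Bigl(\frac1{j^2}+\frac1{(j-m)^2}\Bigr)\le C.
\end{equation}

If $\dist(z,I_j)\le d_j$, then $t_j\ge\frac12$, and both terms of $\Delta_j$ are
$\log d_j+O(1)$; for the integral this uses the bound on the density. If
$\dist(z,I_j)>d_j$, expand $\log|z-s|$ around $s=s_j$. The linear term
integrates to zero, so the integral is $\log|z-s_j|+O(t_j^2)$. Moreover
$|z-s|\le2|z-s_j|$ on $I_j$, and
\[
  0\le\log\frac{|z-s_j+\mathrm i\,d_j|}{|z-s_j|}
  \le\frac{d_j^2/2+d_j\Im z}{|z-s_j|^2}.
\]
In both cases we obtain
\[
  |\Delta_j|\le Ct_j^2+4\int_{I_j}\frac{\Im z}{|z-s|^2}\,ds.
\]
The integrals add up to at most $\pi$, and \eqref{eq:tj} completes the
proof.\qed

\end{document}
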